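# Exact level statistics and eigenstate scaling in a Cantor potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the infinite-generation limit of the level statistics of a quantum particle in a middle-third Cantor potential, for every barrier height and every energy window. Locally, the spectrum converges to a superposition of equidistant ladders with periods $3^j$ and multiplicities $2^{j-1}$. A single reflection phase fixes their relative positions. This gives the equations of the filaments in the energy–spacing plane and the limiting spacing distribution. The distribution has mass exactly $1/2$ at $s=0$, mass between $1/6$ and $2/9$ at $s=3$, and a density in between. We also prove that all but a vanishing fraction of the eigenstates have generalized dimensions $D_q=1$, although the eigenstate-averaged dimensions satisfy $0<D_q<1$ for $q>2$. The limiting integrated density of states has exponent exactly $1/2$, and the Hausdorff dimension enters its finite-size correction. These results prove and sharpen the recently observed hierarchical level statistics, and they correct the accompanying interpretation in terms of critical states and an anomalous spectral dimension.

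## I. Introduction

The Cantor potential is among the simplest quantum systems with exact self-similarity. It is deterministic and aperiodic, and it contains cavities on every length scale. It is therefore a natural test of how fractal geometry affects energy levels and wave functions.

Two kinds of local level statistics are well understood in one dimension. Localized random systems have Poisson statistics [1]. Equally spaced levels occur on the absolutely continuous spectrum of ergodic operators [2], and also for certain sparse potentials with singular continuous spectrum [3].

For Cantor potentials, level clustering was observed numerically by Almeida, Kokubun and Hadjimichef [4]. Esaki, Sato and Kohmoto studied the transfer-matrix recursion of Cantor media [5]. Iwase [6] recently diagonalized the seventh-generation potential. That study reported filaments in the energy–spacing plane, a bimodal spacing distribution, and intermediate dimensions $D_q$. It also found an integrated density of states (IDS) with low-energy exponent $\alpha\simeq0.60$, close to the Hausdorff dimension $D=\ln2/\ln3$.

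Exact results are available when the cavities are decoupled by impenetrable walls. They include the counting function of the Cantor string [7] and the spacing law of finitely many incommensurate intervals [8]. To our knowledge, no limit law has been obtained for the Cantor potential with penetrable barriers.

In this work we obtain that law, with no restriction on the barrier height or the energy (Theorems 2 and 3). We also find the scaling of typical eigenstates, bound the averaged dimensions (Theorem 5), and determine the role of $D$ in the IDS (Theorems 1 and 6). All results are analytical.

Section II introduces the model and the tools. Section III states and proves the results. Section IV compares them with Ref. [6], and Sec. V concludes.

## II. Model and method

### A. Hamiltonian and boundary conditions

We take $\hbar=1$ and mass $1/2$, and we measure length in barrier widths. Fix $v>0$. The block of generation $0$ is a barrier of height $v$ on $[0,1]$. The block of generation $n+1$ consists of two blocks of generation $n$, each of length $L_n=3^n$, separated by a gap of length $L_n$ in which the potential vanishes.

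Each block is mirror symmetric and is the initial segment of the next. The blocks therefore define a potential $V$ on $[0,\infty)$. Block $n$ contains $2^n=L_n^D$ barriers and, for $1\le j\le n$, it contains $2^{j-1}$ gaps of length $3^{n-j}$. We say that these gaps have *rank* $j$.

Let
$$H_n=-\frac{d^2}{dx^2}+V\quad\text{on }[0,L],\qquad L=L_n,$$
with Dirichlet conditions. Its eigenvalues are $k_i^2$, with $0<k_1<k_2<\cdots$, and its real normalized eigenfunctions are $\psi_i$. We study
$$N_n(k)=\#\{i:k_i\le k\},\qquad s_i=\frac L\pi(k_{i+1}-k_i),\qquad P_q^{(i)}=\int_0^L|\psi_i|^{2q}dx$$
as $n\to\infty$ at fixed $v$. Theorem 1 shows that $s_i$ is the unfolded spacing.

The continuum model of Ref. [6] has $n=7$ and $v\approx8.4$, and its energy variable is $E=L^2k^2$.

Throughout, $I\subset(0,\infty)$ is a bounded interval. The constants $C,c>0$ never depend on the generation.

### B. Reflection phase

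For $\operatorname{Im}z>0$, let $M=\psi'(0)/\psi(0)$, where $\psi\in L^2(0,\infty)$ solves $-\psi''+V\psi=z^2\psi$. Define $M_m$ and $\tilde M_m$ in the same way, using the conditions $\psi(L_m)=0$ and $\psi'(L_m)=0$, respectively. Since $V$ is bounded, both converge to $M$ locally uniformly.

With $\psi(0)=1$, integration by parts gives
$$M=z^2\int|\psi|^2-\int\left(|\psi'|^2+V|\psi|^2\right).$$
Hence $\operatorname{Im}(M/z)>0$, and the same holds for $M_m$ and $\tilde M_m$. Keeping only the first barrier in the integral and minimizing gives
$$-M(i\kappa)\ge\sqrt v\tanh\sqrt v\qquad(\kappa>0).\tag{1}$$

The reflection coefficient
$$r=\frac{iz-M}{iz+M}$$
is analytic and has modulus less than one. So do its analogues $r_m$ and $\tilde r_m$. Such a function has nontangential boundary values almost everywhere and is their Poisson integral. It is constant if its boundary values are constant on a set of positive measure [9].

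We use Remling's theorem [10, Theorem 4.1] in the following form. *Let $V$ be bounded, and let $W$ be a local limit of translates $V(\cdot+x_n)$ with $x_n\to\infty$. Then the right and left Weyl functions of $W$ satisfy $M_+=-\overline{M_-}$ at almost every energy where the half-line Weyl function of $V$ has positive imaginary part.*

**Lemma 1.** For almost every real $k$ we have $|r(k)|=1$ and $r(k)\ne-1$. For every compact set $Z$ in the upper half-plane,
$$\sup_{\zeta\in Z}|r_m(k+\eta\zeta)-r(k)|\to0\tag{2}$$
in measure on $I$, as $m\to\infty$ and $\eta\downarrow0$ jointly. The same holds for $\tilde r_m$.

*Proof.* The translates $V(\cdot+2L_n)$ converge to the potential that equals $V$ on the right half-line and zero on the left. Its Weyl functions are $M$ and $iz$. Remling's theorem gives $M(k)=ik$, that is $r(k)=0$, for almost every $k>0$ with $\operatorname{Im}M(k)>0$.

If that set had positive measure, then $M\equiv iz$, which contradicts (1) as $\kappa\to0$. Thus $|r(k)|=1$ almost everywhere; negative $k$ follow by conjugation. In particular $r$ is not constant, so $r(k)\neq-1$ almost everywhere.

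Let $\omega=dk/[\pi(1+k^2)]$. Bounded pointwise convergence in the half-plane implies that $r_m\to r$ weakly in $L^2(\omega)$. Since $\|r_m\|\le1=\|r\|$, the convergence is strong.

Let $\Pi_\eta$ be the Poisson kernel. For $\zeta\in Z$,
$$|r_m-r|(k+\eta\zeta)\le C_Z\,(\Pi_\eta*|r_m-r|)(k).$$
For $\eta\le1$, the $L^1(\omega)$ norm of the right side is at most $2C_Z\|r_m-r\|_{L^1(\omega)}$, which tends to zero. Nontangential convergence of $r$ now gives (2). The proof for $\tilde r_m$ is identical. ∎

We define the *reflection phase* $a(k)\in\mathbb R/\mathbb Z$ by
$$r(k)^2=e^{-2\pi ia(k)}.\tag{3}$$
We have $\int r^{2p}d\omega=r(i)^{2p}$ for all integers $p\ge0$. The image of $\omega$ under $r^2$ is therefore a Poisson measure on the circle (Löwner's lemma). Hence $a(k)$ has an absolutely continuous distribution on $I$, and it is irrational almost everywhere.

### C. Recursion for the characteristic function

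Let $u$ solve the equation with $u(0)=0$ and $u'(0)=1$. Put $U_m(z)=u(L_m)$. The zeros of $U_n$ are the points $\pm k_i$, and
$$U_n(z)=U_n(0)\prod_i(1-z^2/k_i^2).\tag{4}$$

Mirror symmetry gives $u'(L_m)/u(L_m)=-M_m$. In the gap following block $m$ we therefore have
$$u(L_m+y)=\frac{U_m}{1+r_m}\left(e^{-izy}+r_me^{izy}\right),\qquad0\le y\le L_m.\tag{5}$$
The Wronskian of $u(x)$ and $u(3L_m-x)$ shows that $U_{m+1}=2uu'$, evaluated at the midpoint of this gap. Thus
$$U_{m+1}=\frac{2iz\,U_m^2}{(1+r_m)^2}\left(r_m^2e^{izL_m}-e^{-izL_m}\right).\tag{6}$$
This is a scalar form of the transfer-matrix recursion used in Ref. [5].

The transfer matrix of block $m$ has determinant one and equal diagonal entries. This gives
$$U_m^{-2}=M_m(M_m-\tilde M_m).\tag{7}$$

### D. Ladder spectra

For $a\in\mathbb R/\mathbb Z$, the *ladder of rank $j$* is the set $3^j(\mathbb Z+a)$, with every point counted $2^{j-1}$ times. The union of the first $J$ ladders has period $3^J$ and has $3^J-2^J$ points per period. Define
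$$P_a^J=3^{-J}\sum_{\text{spacings }s\text{ in one period}}\delta_s ,$$
where zero spacings are included.

Adding ladder $j$ splits one spacing per period and inserts $2^{j-1}-1$ zero spacings. The total variation of the change is at most $(2^{j-1}+2)3^{-j}$. Hence $P_a^J$ converges to a probability measure $P_a$ on $[0,3]$, and
$$\|P_a-P_a^J\|\le(2/3)^J+3^{-J}.\tag{8}$$
Each $P_a^J$ is weakly continuous in $a$, so $P_a$ is too.

Next let $X_j$ be uniform on $\mathbb R/3^j\mathbb Z$, with $X_{j+1}\equiv X_j\pmod{3^j}$. The point process
$$\nu_a=\sum_{j\ge1}2^{j-1}\sum_{l\in\mathbb Z}\delta_{3^j(l+a)-X_j}\tag{9}$$
is stationary and has intensity one. Its gap probability is
$$\operatorname{Prob}\{\nu_a((0,s])=0\}=\int(t-s)_+\,P_a(dt).\tag{10}$$
This identity is immediate for the first $J$ ladders, and it passes to the limit by (8).

## III. Results

### A. Density of states

**Theorem 1.** There is a function $\xi$ with $0\le\xi\le2+\sqrt v/\pi$ such that, for all $n\ge0$ and $k>0$,
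$$\left|N_n(k)-\frac{Lk}\pi+L^D\xi(k)\right|\le2.\tag{11}$$

*Proof.* We use the renewal argument familiar from self-similar spectral problems [11]. Imposing Dirichlet conditions at the two ends of the central gap of $H_{m+1}$ is a positive perturbation of rank two. Thus
$$0\le N_{m+1}-2N_m-\lfloor L_mk/\pi\rfloor\le2.$$
For $\Delta_m=L_mk/\pi-N_m\ge0$, this says that $\Delta_{m+1}-2\Delta_m\in[-2,1]$. Therefore $\xi=\lim2^{-m}\Delta_m$ exists, and
$$2^n\xi-\Delta_n=\sum_{m\ge n}2^{n-m-1}(\Delta_{m+1}-2\Delta_m)\in[-2,1].$$
The bound on $\xi$ follows from the case $n=0$, since $\Delta_0\le1+\sqrt v/\pi$. ∎

### B. Energy dependence of the level spacings

The spectrum seen from the wave number $k$, in units of the mean spacing, is
$$\nu_{n,k}=\sum_{i,\pm}\delta_{L(\pm k_i-k)/\pi}.$$
The points $-k_i$ escape to infinity and are included only for convenience. The following is our main result.

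**Theorem 2.** Let $v>0$, and let $k$ be uniformly distributed on $I$. Then $(k,\nu_{n,k})$ converges in distribution, in the vague topology, to $(k,\nu_{a(k)})$, where the $X_j$ are independent of $k$. Moreover, for every bounded continuous $F$,
$$\lim_{n\to\infty}\frac{\sum_{k_i\in I}F(k_i,s_i)}{\#\{k_i\in I\}}=\frac1{|I|}\int_I\!\int F(k,s)\,P_{a(k)}(ds)\,dk.\tag{12}$$

*Proof.* As in Ref. [1], we work with Poisson integrals,
$$h[\nu](\zeta)=\int\operatorname{Im}\frac1{x-\zeta}\,\nu(dx),\qquad\operatorname{Im}\zeta>0.$$
Locally uniform convergence of these harmonic functions implies vague convergence of the measures.

Put $z=k+\pi\zeta/L$. By (4), $h[\nu_{n,k}]=-\operatorname{Im}\partial_\zeta\ln U_n(z)$. Applying (6) $J$ times gives
$$h[\nu_{n,k}]=R_J-\sum_{j=1}^J2^{j-1}\operatorname{Im}\partial_\zeta\ln\left[\frac{z\,(r_m^2e^{izL_m}-e^{-izL_m})}{(1+r_m)^2}\right]_{m=n-j},\tag{13}$$
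where $R_J=-2^J\operatorname{Im}\partial_\zeta\ln U_{n-J}(z)$.

*The remainder.* By (4), $R_J$ is positive and harmonic. If $k_l'^{\,2}$ are the eigenvalues of $H_{n-J}$, then
$$R_J(i)=2^J\sum_{l,\pm}\frac1{1+L^2(\pm k_l'-k)^2/\pi^2}.$$
By Theorem 1, every unit interval contains at most $CL_{n-J}$ of the points $\pm k_l'$. A point within distance one of $I$ contributes at most $\pi^2/L$ to the integral of the sum over $I$. A point at distance $d\ge1$ contributes at most $C/(Ld)^2$. Hence
$$\int_IR_J(i)\,dk\le C(2/3)^J.\tag{14}$$
Harnack's inequality extends this bound to the supremum of $R_J$ over any compact set.

*The first $J$ ranks.* Fix $j$ and take $m=n-j$. By Lemma 1 and Cauchy's estimate, $r_m(z)\to r(k)$ and $\partial_\zeta r_m(z)\to0$. Both limits are locally uniform in $\zeta$ and hold in measure in $k$.

The denominators in the logarithmic derivative cause no difficulty. Indeed, $r(k)\ne-1$ almost everywhere, and $|r_m^2e^{2izL_m}|\le e^{-2\pi\operatorname{Im}\zeta/3^j}$.

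Set $X=Lk/\pi$ and use (3). Up to an error that tends to zero in measure, the $j$th term of (13) is $2^{j-1}$ times
$$-\operatorname{Im}\partial_\zeta\ln\sin\pi\left(\frac{X+\zeta}{3^j}-a(k)\right)=\sum_{l\in\mathbb Z}\operatorname{Im}\frac1{3^j(l+a(k))-X-\zeta}.$$
This is the Poisson integral of the $j$th ladder in (9), with $X_j=X\bmod3^j$. By the Riemann–Lebesgue lemma, $X\bmod3^J$ becomes uniform and independent of $(k,a(k))$ as $n\to\infty$. The first $J$ terms of (13) therefore converge in distribution to the Poisson integral of the first $J$ ladders.

*Removing the cutoff.* The ladders of rank greater than $J$ have total intensity $(2/3)^J$. Together with (14), this allows us to let $J\to\infty$ after $n\to\infty$ [12, Theorem 3.2]. The first assertion follows.

*The spacings.* Let $\mu_n=(\pi/L)\sum_{k_i\in I}\delta_{s_i}$. For $s>0$,
$$\big|\{k\in I:\nu_{n,k}((0,s])=0\}\big|=\int(t-s)_+\,\mu_n(dt)+o(1).$$
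The error comes from the two ends of $I$, and it vanishes by Theorem 1.

The limiting process almost surely has no point at $0$ or $s$. By the first assertion and (10), the left side therefore converges to $\int(t-s)_+\mu(dt)$, where $\mu=\int_IP_{a(k)}dk$.

These functions of $s$ are convex, so their derivatives converge wherever the limit is differentiable. Thus $\mu_n((s,\infty))\to\mu((s,\infty))$ at every continuity point. Theorem 1 also shows that the total mass of $\mu_n$ tends to $|I|$. Hence $\mu_n\to\mu$ weakly. The same argument applies to every subinterval of $I$, which proves (12). ∎

### C. Normalized spacing distribution

By (12), the limiting spacing distribution in the window $I$ is
$$P_I=\frac1{|I|}\int_IP_{a(k)}\,dk.$$

**Theorem 3.**

(a) *Filaments.* For almost every $k$, the measure $P_{a(k)}$ is carried by $s=0$, $s=3$, and the points of $(0,3)$ that satisfy
$$s\equiv\pm(3^j-3^i)\,a(k)\pmod3,\qquad1\le i<j.\tag{15}$$
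The two branches with $(i,j)=(1,2)$ each carry mass at least $1/18$.

(b) *Bimodality.* For every $v$ and $I$,
$$P_I=\tfrac12\delta_0+p_I\,\delta_3+\rho_I(s)\,ds,\qquad\tfrac16\le p_I\le\tfrac29,\tag{16}$$
where the density $\rho_I$ is supported in $[0,3]$.

(c) *Universal limit.* Suppose that $I=[K,K+1]$ with $K\to\infty$, or that $I$ is fixed and $v\to0$. Then $P_I$ converges weakly to the parameter-free law $\bar P=\int_0^1P_a\,da$. The mass of $\bar P$ at $s=3$ lies between $10/54$ and $11/54$.

(d) *Hard-wall limit.* Suppose that $I=(0,K]$ and $K/(\sqrt v\tanh\sqrt v)\to0$. Then $P_I$ converges weakly to $\frac23\delta_0+\frac13\delta_3$.

*Proof.* (a) Consecutive distinct points are either neighbors in ladder 1 or members of two different ladders. In the second case their difference has the form (15).

For irrational $a$, the two branches with $(i,j)=(1,2)$ each have mass $1/9$ in $P_a^2$. The distinct points of rank at least three have total density $1/18$, and each of them destroys at most one such spacing.

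(b) For irrational $a$ the ladders are disjoint. The mass at zero is then
$$\sum_{j\ge1}(2^{j-1}-1)3^{-j}=\tfrac12.$$

Call the intervals between consecutive points of ladder 1 *cells*. A spacing equals $3$ exactly when a cell contains no other point. Ladder $j\ge2$ visits a fraction $3^{1-j}$ of the cells, so the fraction of empty cells lies in $[1/2,2/3]$. Cells have density $1/3$, which gives the bounds on $p_I$.

Each branch in (15) is a nonconstant affine function of $a$ modulo $3$. Since $a(k)$ has an absolutely continuous distribution, the rest of $P_I$ is absolutely continuous.

(c) Let $H$ be the whole-line operator obtained by extending $V$ by zero. The scattering solution and the reflection coefficient are
$$\psi=e^{izx}-(H-z^2)^{-1}Ve^{izx},\qquad r=\frac1{2iz}\int_0^\infty e^{izx}V\psi\,dx.$$
The resolvent bound $\|(H-z^2)^{-1}\|\le1/|\operatorname{Im}z^2|$ gives
$$|r(z)|\le\frac{v}{4|z|\operatorname{Im}z}\left(1+\frac v{|\operatorname{Im}z^2|}\right).$$
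Thus $r(K+z)\to0$ as $K\to\infty$, and $r(z)\to0$ as $v\to0$.

Bounded analytic functions that tend to zero in the interior have boundary values tending weakly to zero. Hence $\int_Ir^{2p}dk\to0$ for every $p\ge1$, and $a(k)$ becomes uniformly distributed. Continuity of $a\mapsto P_a$ gives $P_I\to\bar P$.

For $a\in[0,1)$, ladder $j$ visits the cells whose index is $\lfloor(3^{j-1}-1)a\rfloor$ modulo $3^{j-1}$. Ladder 3 lies in cells already visited by ladder 2 exactly when $\lfloor8a\rfloor\in\{0,3,4,7\}$. On average, these two ladders therefore visit a fraction $1/3+1/18$ of the cells. All higher ladders together visit at most $1/18$. This gives the stated bounds.

(d) On the real axis, $|1+r|^2=2\operatorname{Re}(1+r)$. The Poisson formula at $z=iK$, together with (1), gives
$$\frac1K\int_0^K|1+r|^2dk\le4\pi\,(1+r(iK))\le\frac{8\pi K}{\sqrt v\tanh\sqrt v}.$$
Thus $a(k)\to0$ in probability. At $a=0$ all the ladders lie in $3\mathbb Z$, so $P_0=\frac23\delta_0+\frac13\delta_3$. ∎

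The filaments depend on the arithmetic of the scale ratio. To see this, replace $3$ by a ratio $\lambda>2$. Block $m$ then has length $\lambda^m$, and the gap following it has length $g_m=(\lambda-2)\lambda^m$.

**Proposition 4.** If $\lambda$ is transcendental, the limiting spacing law $P$ is independent of $v$ and $I$. It is determined by
$$\int(t-s)_+\,P(dt)=\prod_{j\ge1}\left(1-\frac{(\lambda-2)s}{\lambda^j}\right)_+.\tag{17}$$
Its only atoms are at $s=0$, with mass $1/(\lambda-1)$, and at $s=\lambda/(\lambda-2)$.

*Proof.* Lemma 1 and Theorem 1 hold with the same proofs, with $L^D=2^n$. In (6), the length $L_m$ in the exponentials becomes $g_m$. The bound (14) becomes $C(2/\lambda)^J$, and ladder $j$ has period $\lambda^j/(\lambda-2)$.

For a nonzero integer vector $(p_1,\dots,p_J)$, transcendence gives $|\sum_jp_jg_{n-j}|\to\infty$. The phases $g_{n-j}k/\pi\bmod1$ therefore become independent, uniform, and independent of $(k,a(k))$. The limiting ladders are independent, so their gap probabilities multiply, as in Ref. [8].

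The last step of the proof of Theorem 2 now gives (17). The atoms follow by differentiation. ∎

### D. Multifractality and inverse participation ratio

Fix $K>0$. Let $\langle P_q\rangle$ be the average of $P_q^{(i)}$ over the states with $k_i\le K$, and define
$$D_q^{(n)}=-\frac{\ln\langle P_q\rangle}{(q-1)\ln L}.$$

**Theorem 5.**

(a) For every $\varepsilon>0$, all but $o(L)$ of the states with $k_i\le K$ satisfy $\|\psi_i\|_\infty^2\le L^{-1+\varepsilon}$. For these states and every $q>1$,
$$L^{-(q-1)}\le P_q^{(i)}\le L^{-(q-1)(1-\varepsilon)}.\tag{18}$$

(b) For $q>1$, every limit point $D_q$ of $D_q^{(n)}$ satisfies
$$\min\left\{1,\frac{1-D}{q-1}\right\}\le D_q\le\min\left\{1,\;D+\frac{1-D}{q-1}\right\}.\tag{19}$$
In particular, $D_q=1$ for $q\le2-D$, and $0<D_q<1$ for $q>2$.

*Proof of (a).* By Theorem 1, it suffices to treat a window $I$ bounded away from zero. Take $z=k+i\pi/L$ with $k\in I$.

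*Recursive bounds.* On $[0,L_m]$, put $f_m=u/U_m$. The diagonal Green function of $H_m-z^2$ is $G_m(x)=u(x)u(L_m-x)/U_m$. Define
$$A_m=\sup|f_m|\ge1,\qquad\Gamma_m=\sup|G_m|,\qquad w_m=r_m^2e^{2izL_m}.$$
On the central gap of block $m+1$, Eqs. (5) and (6) give
$$|f_{m+1}|\le\beta_m:=\frac2{|zU_m(1-w_m)|},\qquad|G_{m+1}|\le\frac2{|z(1-w_m)|}.$$

On each sub-block, a solution is determined by its two end values. On the left sub-block this gives
$$f_{m+1}(x)=f_{m+1}(L_m)f_m(x),\qquad G_{m+1}(x)=G_m(x)+f_m(x)^2G_{m+1}(L_m).$$
On the right sub-block, $G_{m+1}$ is the mirror image of this expression, and
$$f_{m+1}(x)=f_m(x-2L_m)+f_{m+1}(2L_m)f_m(3L_m-x).$$
Consequently,
$$A_{m+1}\le(1+\beta_m)A_m,\qquad\Gamma_{m+1}\le\Gamma_m+\frac{2A_m^2}{|z(1-w_m)|}.\tag{20}$$

*Size of the coefficients.* Kolmogorov's inequality [9] states that an analytic function $\varphi$ with positive real part satisfies
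$$\omega\{k:|\varphi(k+i\eta)|>t\}\le C|\varphi(i+i\eta)|/t.$$
Apply it to $M_m/(iz)$, $\tilde M_m/(iz)$ and $1/(1-w_m)$. Each of these exceeds $t$ in modulus on a subset of $I$ of measure at most $C/t$, uniformly in $m$ and $n$. By (7), the functions $\ln(1+\beta_m)$ are therefore uniformly integrable on $I$.

By Lemma 1, $M_m(z)$ and $\tilde M_m(z)$ have the same finite limit in measure. Equation (7) then shows that $1/U_m\to0$ in measure. Hence $\beta_m\to0$ in measure as $m\to\infty$, uniformly in $n\ge m$. It follows that
$$\int_I\sum_{m<n}\ln(1+\beta_m)\,dk=o(n).$$

We also have $\max_{m<n}|1-w_m|^{-1}\le n^2$ outside a set of measure $C/n$. Finally, $A_0$ and $\Gamma_0$ are at most $C/|U_0|$, which is bounded in probability. Thus (20) gives $\Gamma_n\le L^{\varepsilon/2}$ outside a set $B_n\subset I$ with $|B_n|\to0$.

*Passing to eigenstates.* Suppose that $|k_i-k|\le\pi/L$ for some $k\in I\setminus B_n$. The spectral expansion gives
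$$L^{\varepsilon/2}\ge\operatorname{Im}G_n(x)\ge\psi_i(x)^2\operatorname{Im}\frac1{k_i^2-z^2}\ge cL\,\psi_i(x)^2.$$
For large $n$, this is the required bound on $\psi_i$.

Apart from $o(L)$ levels near the ends of $I$, the number of remaining levels is at most
$$\frac L{2\pi}\int_{B_n}\nu_{n,k}([-1,1])\,dk.$$
The integrand converges in distribution on $I$, by Theorem 2. Its mean converges to $2$ by Theorem 1, and this is also the mean of the limit. It is therefore uniformly integrable, and the remaining levels number $o(L)$.

The upper bound in (18) follows from the bound on $\|\psi_i\|_\infty$. The lower bound is Jensen's inequality and holds for every state. ∎

*Proof of (b).* Comparison with the free heat kernel gives
$$\sum_{k_i\le K}\psi_i(x)^2\le e\cdot e^{-H_n/K^2}(x,x)\le CK.\tag{21}$$

*Upper bound on the moments.* Let $Q$ be a gap or a barrier. Then $\sup_Q\psi_i^2\le C|Q|^{-1}\int_Q\psi_i^2$. On a gap this holds for every sinusoid, with an absolute constant. On a barrier it follows from $|v-k_i^2|\le C$.

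By (21), the contribution of $Q$ to $\sum_iP_q^{(i)}$ is at most $C|Q|^{2-q}$. Summing over $Q$ gives
$$\sum_{k_i\le K}P_q^{(i)}\le C\sum_{m=0}^n2^{n-m}3^{m(2-q)}\le Cn\max\{L^D,L^{2-q}\}.$$
Since $N_n(K)\sim KL/\pi$, this proves the lower bound in (19).

*Lower bound on the moments.* Jensen's inequality gives $D_q\le1$. For the other bound we construct many approximate eigenstates in small gaps.

Take $m=\lceil2\log_2n\rceil$, and let $\phi>0$ be the normalized ground state of $H_{m+1}$. Its wave number satisfies $k_*\le\pi3^{-m}$, by comparison with the central gap. Put $\kappa=\sqrt{v-k_*^2}$. For large $n$ we have $\arctan[k_*/(\kappa\tanh\kappa)]<\pi/6$.

We claim that $\phi$ increases on $[0,L_m]$. If it enters a barrier with $\phi\ge0$ and $\phi'>0$, it leaves with $\phi'/\phi\ge\kappa\tanh\kappa$. In the following gap it is therefore a sine with initial phase below $\pi/6$. That gap has length at most $3^{m-1}$, so the phase advances by at most $\pi/3$, and $\phi'$ stays positive. The claim follows by induction.

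Every barrier after the first multiplies $\phi$ by at least $\cosh\kappa$, and $\phi$ is bounded by (21). Hence $\phi$ and $\phi'$ are $O(e^{-c2^m})=O(e^{-cn^2})$ on the first barrier. By symmetry, the same holds on the last barrier. Cutting $\phi$ off smoothly inside these two barriers gives a normalized function $f$ with
$$\|(H_n-k_*^2)f\|\le9^{-n}$$
for large $n$.

Block $n$ contains $T=2^{n-m-1}$ disjoint copies of block $m+1$, and each carries a translate of $f$. Their union $\Omega$ has length $3^{m+1}T$. Let
$$S=\{i:|k_i^2-k_*^2|\le2\cdot9^{-n}\}.$$
Theorem 1 gives $|S|\le C2^n$, and $k_i\le K$ for all $i\in S$ when $n$ is large.

At least $3/4$ of the squared norm of each translate lies in the span of the states in $S$. Bessel's inequality therefore gives $\sum_{i\in S}\int_\Omega\psi_i^2\ge3T/4$. By Hölder's inequality,
$$\sum_{i\in S}P_q^{(i)}\ge(|S|\,|\Omega|)^{1-q}(3T/4)^q\ge n^{-C}L^{D(2-q)}.$$
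Dividing by $N_n(K)$ completes the proof of (19). ∎

### E. Scaling of the integrated density of states

Theorem 1 gives $N_n(k)/L\to k/\pi$ at every energy $k^2$. The exponent of the limiting IDS is therefore exactly $1/2$. The next result locates the Hausdorff dimension in the low-energy correction. Braces denote the fractional part.

**Theorem 6.** For $0<k<\sqrt v$, put
$$\kappa=\sqrt{v-k^2},\qquad\delta=\frac2\pi\arctan\frac{k}{\kappa\tanh(\kappa/2)},\qquad X=\frac{Lk}\pi.$$
Then
$$\sum_{j=1}^n2^{j-1}\left\lfloor\frac X{3^j}\right\rfloor\le N_n(k)\le\sum_{j=1}^n2^{j-1}\left\lfloor\frac X{3^j}+\delta\right\rfloor.\tag{22}$$
If $y>0$ and no number $3^ly$ with $l\in\mathbb Z$ is an integer, then
$$\lim_{m\to\infty}2^m\,\xi(\pi3^{-m}y)=\Phi(y):=\sum_{l\in\mathbb Z}2^{-l-1}\{3^ly\}.\tag{23}$$

*Proof.* Dirichlet conditions at the ends of all gaps give the lower bound in (22).

For the upper bound, impose Neumann conditions at the midpoints of all barriers. The two outer half-barriers have no spectrum below $v$. A gap of length $\ell$ with its two adjacent half-barriers has an eigenvalue below $v$ exactly when $k\ell/\pi+\delta(k)$ is a positive integer. This expression increases with $k$, starting from zero. Counting its integer values gives the upper bound.

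Now insert (22) into $\xi=\lim2^{-n}\Delta_n$, and use $L=2^n+\sum_j2^{j-1}3^{n-j}$. We obtain
$$\sum_{l\ge0}2^{-l-1}\left(\frac{3^lk}\pi-\left\lfloor\frac{3^lk}\pi+\delta\right\rfloor\right)\le\xi(k)-\frac k\pi\le\sum_{l\ge0}2^{-l-1}\left\{\frac{3^lk}\pi\right\}.$$
Set $k=\pi3^{-m}y$ and multiply by $2^m$. Since $\delta\to0$, dominated convergence gives (23). ∎

The function $\Phi$ is the known correction for the Cantor string [7]. It satisfies $\Phi(3y)=2\Phi(y)$, so it equals $y^D$ times a positive log-periodic factor. In terms of energy, the exponent of the correction is $D/2$.

## IV. Discussion

### A. Hierarchical gap statistics

The ladder picture holds even when an individual barrier is almost transparent. By Lemma 1, a long block reflects almost completely at most energies. Every large gap then acts as a closed cavity, and all these cavities see the same reflection phase $a(k)$.

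Gaps of equal rank produce multiplets, whose splitting is invisible on the scale of the mean spacing. They account for the peak at $s=0$. The central gap accounts for the peak at $s=3$. Differences between ladders give the filaments (15).

Proposition 4 shows that self-similarity alone does not produce such filaments. For a transcendental ratio, the limiting spacing law is the same at all energies and has no intermediate atoms.

Reference [6] places the second peak near $s=2.3$. That value refers to $n=7$ and to a finite-size unfolding. Our theorem fixes the limiting position at $3$, but it provides no convergence rate and does not predict the position at $n=7$.

### B. Multifractality and localization

Theorem 5 separates typical states from averages over states. Typical states have $D_q=1$ for every $q>1$, so they are not critical in the multifractal sense. The averaged dimensions are nevertheless strictly intermediate for $q>2$, where the moments are dominated by a vanishing fraction of the states.

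Intermediate averaged dimensions, such as those reported in Ref. [6], therefore do not imply that typical states are critical. We have not determined the exact averaged $D_q$ for $q>2-D$.

### C. Spectral dimensionality and Weyl asymptotics

Equation (22) accounts for the exponent measured in Ref. [6]. For the continuum model with the parameters of that paper, $X=\sqrt E/\pi$, and $\delta<0.04$ for $E\le10^5$. The two bounds in (22) coincide at both of the following energies:

- At $E=10^3$, we have $X\approx10.07$ and $N_7=3+2\cdot1=5$.
- At $E=10^5$, we have $X\approx100.66$ and $N_7=33+2\cdot11+4\cdot3+8\cdot1=75$.

The logarithmic slope between these points is $\ln15/\ln100\approx0.59$, in agreement with the reported $\alpha\simeq0.60$. This slope is a finite-range effect of subtracting a term of order $E^{D/2}$ from the Weyl term $E^{1/2}$. Its closeness to $D$ does not indicate an anomalous spectral dimension.

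## V. Conclusion

We have found the limiting local spectrum and spacing distribution of the Cantor potential for every barrier height and every energy window. One reflection phase determines the filaments and the bimodal distribution, which becomes universal at high energy or weak coupling. Typical eigenstates have dimension one, while rare states make the higher averaged moments anomalous. The limiting IDS obeys the Weyl law exactly, with a finite-size correction of order $L^D$. The exact averaged dimensions for $q>2-D$ and the rate of convergence of the spacing law remain open.
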